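\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\comaj}{comaj}
\title{Linearization of a maximal commuting family\\ of box-ball evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigged configurations linearize the time-evolutions $T_M$ of the box-ball
system. We show that the $T_M$ are only the first layer of a much larger
commuting family of automata with finite carriers, indexed by all finite
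sequences of positive integers. Under the new evolutions, solitons of equal
length scatter off one another. A single bijection, obtained by treating
riggings as states of another box-ball system and iterating, linearizes the
whole family, and each of its level sets is one orbit. The family is
maximal: it generates every local evolution that commutes with it. We also
determine all its local conserved quantities, and we refine the fermionic
formula to a product of $q$-integers for each orbit.
\end{abstract}

\section{Introduction}
The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a soliton
cellular automaton with close ties to discrete soliton equations, crystal
bases and the Bethe ansatz; see \cite{IKT} for a review. A carrier of
capacity $M$ defines a time-evolution $T_M$ \cite{TM}. These evolutions
commute, and each comes with a conserved energy \cite{FOY}.

The Kerov--Kirillov--Reshetikhin (KKR) bijection attaches an integer, called
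a rigging, to every soliton, and $T_M$ adds $\min(k,M)$ to the rigging of a
soliton of length $k$ \cite{Takagi,KOSTY}. Kakei, Nimmo, Tsujimoto and
Willox \cite{KNTW} gave an elementary proof of this linearization, for
finite and infinite $M$, and used their method to derive fermionic formulas.
Later work has treated larger boxes \cite{MT}, infinitely many balls
\cite{FNRW}, continuous paths \cite{ABFG} and a two-lane system \cite{IMSS}.
The different linearizations of the original system are compared in
\cite{MSSS,Suda}.

Every $T_M$ moves solitons of equal length at the same speed. A level set
of the energies with a repeated soliton length therefore splits into many
orbits; for the periodic system this splitting is described in
\cite{Takagi2}. One may ask whether this is because some time-evolutions are
missing. It is easy to write down further commuting maps on the riggings.
The question is whether they can be realized by carriers acting on the
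boxes, and where the list of such evolutions ends.

In this paper we extend the linearization theorem of
\cite{KNTW,KOSTY,Takagi} to a family that cannot be enlarged. We construct
evolutions $T_{\alpha,l}$, where $\alpha$ is a finite word of positive
integers and $l\geq1$, such that $T_{\emptyset,l}=T_l$. For the group $\HH$
that they generate we prove the following.
\begin{itemize}
\item $\HH$ is free abelian on the $T_{\alpha,l}$. It is linearized by one
explicit bijection and is transitive on every level set
(Theorem \ref{thm:lin}).
\item Every element of $\HH$ is a local evolution, computed by two carriers
with finitely many states (Theorem \ref{thm:local}).
\item Every local evolution that commutes with $\HH$ belongs to $\HH$
(Theorem \ref{thm:max}). The local conserved quantities of $\HH$ are spanned
by the number of balls and one energy for each $T_{\alpha,l}$
(Theorem \ref{thm:charges}).
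\item On each orbit, the generating function of the comajor index over
lattice words is a power of $q$ times a product of $q$-integers
(Theorem \ref{thm:fermi}).
\end{itemize}
We work with boxes of capacity one and finitely many balls. The
decomposition that we iterate is a form of O'Hara's structure theorem for
partitions \cite{OHara,Zeilberger}. Its relation to rigged configurations is
due to Kirillov \cite{Kirillov}, and a tropical description was given by
Dhand \cite{Dhand}. At the level of generating functions it has been
iterated by Pak, Panova and Swanson \cite{PPS}. To our knowledge the
evolutions $T_{\alpha,l}$ with $\alpha\neq\emptyset$, their locality, and
the two completeness theorems are new.

Our notation is as follows.
\begin{itemize}
\item A \emph{pile} is a sequence $z=(z_x)_{x\in\Z}$ of non-negative
integers, almost all zero. We identify it with the multiset
$\{r_1\leq\cdots\leq r_m\}$ of the positions of its balls, so that $\min z$,
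$\max z$ and $z\subset[a,b]$ have their usual meaning. Piles are added
site by site.
\item $\N(z)=\sum_xz_x$ and $|z|=\sum_xxz_x$. The map $\sigma$ moves every
ball one site to the right.
\item A \emph{state} is a sequence $u\in\{0,1\}^{\Z}$ with finitely many
balls, and $\U$ is the set of states. We use the same notation for states
as for piles, but write $\Lambda$ for the shift.
\item A \emph{wall} of $u$ is a site $x$ with $u_x\neq u_{x+1}$.
\item $\comaj(u)=\sum_xx\,\chi(u_x<u_{x+1})$, where $\chi$ is the indicator
of a statement.
\item $\mathcal{P}^+(N)$ is the set of states $u\subset[1,N]$ such that no
prefix of $u_1\cdots u_N$ has more $1$s than $0$s.
\end{itemize}

Section \ref{sec:nested} contains the bijection and the linearization.
Section \ref{sec:carriers} shows that the new evolutions are given by finite
carriers, and Section \ref{sec:max} proves the completeness theorems. The
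fermionic formula is derived in Section \ref{sec:fermi}.

\section{Nested rigged configurations}
\label{sec:nested}

\subsection{Time-evolutions and riggings}
For $1\leq M\leq\infty$ the evolution $T_M:\U\to\U$ is given by
\[
v_{x+1}=v_x-\min(v_x,1-u_x)+\min(u_x,M-v_x),\qquad
(T_Mu)_x=u_x+v_x-v_{x+1},
\]
with $v_x=0$ for $x\ll0$. We have $T_1=\Lambda$, and $T_M^{-1}$ is obtained
by running the carrier from right to left.

Let $\psi$ be a non-decreasing integer sequence, indexed by
$\{1,\ldots,n\}$ or by $\Z$, with only finitely many pairs of equal
neighbours. We call $\psi^{-1}(r)$ the \emph{fibre} of $r$. Delete equal
neighbours two at a time, each time moving all later entries two places to
the left. What remains is a strictly increasing sequence $\red\psi$, whose
entries correspond to the fibres of odd size. The deleted entries are
recorded by the pile
\[
(\pair\psi)_r=\lfloor\#\psi^{-1}(r)/2\rfloor .
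\]
The sequence $\psi$ is determined by $\red\psi$ and $\pair\psi$.

For a state $u$ with walls $y_1<\cdots<y_{2n}$ we put
\begin{equation}
\psi_1(i)=y_i-i,\qquad \psi_{k+1}(i)=(\red\psi_k)(i)-i,\qquad
J_k(u)=\pair\psi_k .
\label{eq:chain-state}
\end{equation}
This is Takagi's algorithm \cite{Takagi}. By \cite[Section 2.4]{KNTW},
$J_k(u)$ is the multiset of KKR riggings of the solitons of length $k$. We
shall use the following known facts. They are stated on a half-line in the
references and extend to $\Z$ by translation.

\begin{thm}[\cite{Takagi,KOSTY}; {\cite[Sections 2--4]{KNTW}}]
\label{thm:KKR}
Write $m_k=\N(J_k(u))$.
\begin{itemize}
\item[(i)] The map $u\mapsto(J_k(u))_{k\geq1}$ is a bijection from $\U$ onto
the set of sequences of piles that are almost all empty, and
$\N(u)=\sum_kkm_k$.
\item[(ii)] $J_k(T_Mu)=\sigma^{\min(k,M)}J_k(u)$.
\item[(iii)] $u\in\mathcal{P}^+(N)$ if and only if
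$J_k(u)\subset[0,\,N-2\sum_i\min(i,k)m_i]$ for all $k$.
\item[(iv)] $\comaj(u)=\sum_{i,k}\min(i,k)m_im_k+\sum_k|J_k(u)|$.
\end{itemize}
\end{thm}

\subsection{Riggings of a pile}
A pile is a state of the BBS with boxes of infinite capacity. For
$1\leq l\leq\infty$, the carrier of capacity $l$ acts on piles by
\begin{equation}
v_x=\min(z_x,\,l-v_{x-1}),\qquad (D_lz)_x=z_x-v_x+v_{x-1},
\label{eq:D}
\end{equation}
with $v_x=0$ for $x\ll0$. In particular $D_\infty=\sigma$.

Following O'Hara, we call $\max_x(z_x+z_{x+1})$ the \emph{spread} of $z$.
For $j\geq1$ define
\begin{equation}
\psi_j^z(x)=j(x+1)-2\sum_{y<x}z_y-z_x,\qquad\text{so that}\qquad
\psi_j^z(x+1)-\psi_j^z(x)=j-z_x-z_{x+1}.
\label{eq:psi}
\end{equation}
This sequence determines $z$, and it is non-decreasing exactly when the
spread is at most $j$. In that case we call $(x,x+1)$ a \emph{$j$-pair} if
$z_x+z_{x+1}=j$, and we call $\psi^z_j(x)=\psi^z_j(x+1)$ its rigging. To
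delete a $j$-pair, we remove its two sites and move everything on their
right two sites to the left. By \eqref{eq:psi} this removes two equal
entries from $\psi_j^z$ and leaves all the other values unchanged.

Put $z^{(j)}=z$ if $j$ is at least the spread, and obtain $z^{(j-1)}$ from
$z^{(j)}$ by deleting $j$-pairs for as long as possible. Write $\psi_j$ for
the sequence \eqref{eq:psi} of $z^{(j)}$. In parallel with
\eqref{eq:chain-state} we then have the first relation below, and the second
defines the riggings of $z$:
\begin{equation}
\psi_{j-1}(x)=(\red\psi_j)(x)-(x+1),\qquad R_j(z)=\pair\psi_j .
\label{eq:chain-pile}
\end{equation}

Parts (i), (iii) and (iv) of the next proposition are a version of O'Hara's
theorem, and part (ii) is the linearization of \cite{KOSTY} in the limit of
large boxes. We include a proof because we need the present normalization.

\begin{prop}[cf.\ \cite{OHara,Kirillov,KOSTY}]
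\label{prop:pile}
Write $n_j=\N(R_j(z))$ and $e_j(z)=\sum_i\min(i,j)n_i$.
\begin{itemize}
\item[(i)] The map $z\mapsto(R_j(z))_{j\geq1}$ is a bijection from piles
onto sequences of piles that are almost all empty. Moreover
$\N(z)=\sum_jjn_j$ and $R_1(\{r\})=\{r\}$.
\item[(ii)] $R_j(D_lz)=\sigma^{\min(j,l)}R_j(z)$. The inverse of $D_l$ is
its mirror image.
\item[(iii)] $z\subset[a,b]$ if and only if
$R_j(z)\subset[ja,\;j(b+2)-2e_j(z)]$ for all $j$.
\item[(iv)] $|z|=\sum_{i,j}\min(i,j)n_in_j-\N(z)+\sum_j|R_j(z)|$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $z$ have spread at most $j$, and let $r\in\Z$. Choose $x$ with
$\psi_j^z(x)\leq r<\psi_j^z(x+1)$, and put $c=z_x+r-\psi_j^z(x)$. Then
$0\leq c<j$. Inserting two sites with $j-c$ and $c$ balls after $x$ inserts
the entries $r,r$ into $\psi_j^z$. Hence
$z^{(j)}\mapsto(z^{(j-1)},R_j(z))$ is a bijection from piles of spread at
most $j$ onto pairs consisting of a pile of spread at most $j-1$ and an
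arbitrary pile. The assertions follow.

(ii) Since $\psi_i^{\sigma z}(x+1)=\psi_i^z(x)+i$, the formula holds for
$\sigma$. Let $j$ be the spread of $z$. If $j\leq l$, then $D_lz=\sigma z$
and we are done. Suppose that $j>l$. From
$v_{y+1}\geq\min(z_{y+1},v_{y-1})$ and $v_{y-1}\leq z_{y-1}$ we get
\[
(D_lz)_y+(D_lz)_{y+1}=z_y+z_{y+1}+v_{y-1}-v_{y+1}\leq j,
\]
so $D_lz$ has spread at most $j$. Let $z'$ be obtained by deleting a
$j$-pair $(x,x+1)$ with rigging $r$, and put $v=v_{x-1}$. As
$v\leq z_{x-1}\leq z_{x+1}$ and $z_{x+2}\leq z_x$, we find
\[
v_x=\min(z_x,l-v),\qquad v_{x+1}=l-v_x,\qquad v_{x+2}=\min(z_{x+2},l-v).
\]
Thus the carrier has the same loads in $z$ and $z'$ at all remaining sites.
Now $\psi_j^{D_lz}(y)=\psi_j^z(y)+v_{y-1}+v_y$. It follows that
$\psi_j^{D_lz}$ arises from $\psi_j^{D_lz'}$ by replacing the entry
$t=r+z_x-z_{x+2}+v+v_{x+2}$ with
\[
(r+l,\;r+l,\;t)\quad\text{if }z_x\geq l-v,\qquad
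(t,\;r+l,\;r+l)\quad\text{if }z_x<l-v .
\]
So $D_lz'$ is obtained from $D_lz$ by deleting a $j$-pair with rigging
$r+l$, and the formula follows by induction on $\N(z)$.

Next let $z^*_x=z_{b-x}$. Then
$\psi_j^{z^*}(b-x)=j(b+2)-2\N(z)-\psi_j^z(x)$. Deleting a pair from $z$ and
its mirror image from $z^*$ replaces $b$ by $b-2$. When stage $j$ is
reached, $b$ has dropped by $2\sum_{i>j}n_i$ and $\sum_{i\leq j}in_i$ balls
remain. Therefore
\begin{equation}
R_j(z^*)=\{\,j(b+2)-2e_j(z)-r\mid r\in R_j(z)\,\}.
\label{eq:mirror}
\end{equation}
This shows that the mirror image of $D_l$ is $D_l^{-1}$.

(iii) Let $z$ have spread at most $j$. Then $z\subset[0,\infty)$ if and only
if $0$ is a value of $\psi_j^z$ and its negative values are $-j,-2j,\ldots$,
each taken once. Inserting a pair with non-negative rigging preserves this
property. Conversely, if $z\subset[0,\infty)$, every $j$-pair has
non-negative rigging. If $(-1,0)$ is a $j$-pair then so is $(0,1)$, so
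deletions can be made inside $[0,\infty)$ and preserve the support
condition. Thus $z\subset[0,\infty)$ if and only if all riggings are
non-negative. The lower bound in (iii) follows by translation, and the upper
bound by \eqref{eq:mirror}.

(iv) By \eqref{eq:psi}, deleting a $j$-pair with rigging $r$ lowers $|z|$ by
$r+2(\N(z)-j)$. Sum this over all deletions.
\end{proof}

\begin{lemma}
\label{lem:sum}
If $\min z''-\max z'\geq2$, then
\[
R_j(z'+z'')=R_j(z')+\sigma^{-2e_j(z')}R_j(z'').
\]
For any states $u',u''$ and all sufficiently large $n$,
\[
J_k(u'+\Lambda^nu'')=J_k(u')+\sigma^{\,n-2\sum_i\min(i,k)m_i(u')}J_k(u'').
\]
\end{lemma}

\begin{proof}
Let $z'\subset(-\infty,p]$ and $z''\subset[p+2,\infty)$, and let $j$ be the
spread of the sum. We use induction on the number of balls. If $z'$ has a
$j$-pair, it has one inside $(-\infty,p]$, with the same rigging in the sum.
Its deletion lowers $e_i(z')$ by $i$ for $i\leq j$. It also replaces $z''$
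by $\sigma^{-2}z''$, which lowers $R_i(z'')$ by $2i$, as required. If $z'$
has no $j$-pair, we delete one of $z''$ inside $[p+2,\infty)$. Its rigging
in the sum is lower than in $z''$ by $2\N(z')=2e_j(z')$.

For states and large $n$, no entry in \eqref{eq:chain-state} that comes from
$u'$ ever equals one that comes from $\Lambda^nu''$. At stage $k$ the
indices of the latter entries are raised by $2\sum_{i\geq k}m_i(u')$.
Summing over the stages gives the formula.
\end{proof}

\subsection{Labels, angles and linearization}
For a non-empty word $\alpha$ of positive integers, define the pile
$J_\alpha(u)$ recursively, starting from \eqref{eq:chain-state}:
\[
J_{\alpha j}(u)=R_j(J_\alpha(u)),\qquad m_\alpha=\N(J_\alpha(u)).
\]
We call the length $|\alpha|$ the \emph{depth} of this pile. By Theorem
\ref{thm:KKR}(i) and Proposition \ref{prop:pile}(i), for each $d\geq1$ the
piles of depth $d$ determine $u$, and they can be prescribed arbitrarily
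provided that almost all are empty.

\begin{lemma}
\label{lem:end}
For each $u$ and all sufficiently large $d$, every pile of depth $d$ has at
most one ball.
\end{lemma}

\begin{proof}
Let $\N(z)=m\geq2$. Each $R_j(z)$ has fewer than $m$ balls unless $j=1$ and
$n_1=m$. In that case $\max R_1(z)-\min R_1(z)\leq\max z-\min z-2(m-1)$, by
Proposition \ref{prop:pile}(iii). Now use induction on the number of balls
and then on the diameter.
\end{proof}

A \emph{label} is a sequence $s=(s_1,s_2,\ldots)$ of positive integers,
almost all equal to $1$; we usually omit the final $1$s. We write $s|d$ for
its prefix of length $d$, and $\alpha\prec s$ if $\alpha$ is a prefix of
$s$. We also put
\[
w_d(s)=s_{d+1}s_{d+2}\cdots\qquad(d\geq0).
\]
Let $S(u)$ be the set of labels $s$ such that $J_{s|d}(u)$ is non-empty for
every $d\geq1$. By Lemma \ref{lem:end} and $R_1(\{r\})=\{r\}$, the set
$S(u)$ is finite, and for each $s\in S(u)$ there is an integer $\theta_s$,
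the \emph{angle} of $s$, such that
\[
J_{s|d}(u)=\{\theta_s\}\quad\text{for all large }d .
\]
A \emph{level set} is a set of the form $\{u\mid S(u)=S\}$. Repeated use of
$m_\alpha=\sum_jjm_{\alpha j}$ gives
\begin{equation}
m_\alpha=\sum_{s\in S(u),\ \alpha\prec s}w_{|\alpha|}(s),\qquad
\N(u)=\sum_{s\in S(u)}w_0(s).
\label{eq:mass}
\end{equation}
Thus a label $s$ stands for a train of $w_1(s)$ solitons of length $s_1$.
Unlike a soliton length, a label never occurs twice in a state.

We can now define the evolutions. Put $T_{\emptyset,l}=T_l$. For
$\alpha\neq\emptyset$, let $T_{\alpha,l}:\U\to\U$ be the bijection that
applies $D_l$ to $J_\alpha$ and fixes all other piles of depth $|\alpha|$.
Let $\HH$ be the group generated by all $T_{\alpha,l}$ with
$1\leq l<\infty$.

\begin{thm}[Linearization]
\label{thm:lin}
\leavevmode
\begin{itemize}
\item[(i)] The map $u\mapsto(S(u),\theta)$ is a bijection from $\U$ onto the
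set of pairs of a finite set $S$ of labels and a vector $\theta\in\Z^S$.
\item[(ii)] For $|\alpha|=d\geq0$, the evolution $T_{\alpha,l}$ preserves
$S$ and acts on the angles by
\begin{equation}
\theta_s\;\longmapsto\;\theta_s+\chi(\alpha\prec s)\,\min(l,s_{d+1})\,w_{d+1}(s).
\label{eq:velocity}
\end{equation}
\item[(iii)] The group $\HH$ is free abelian with basis
$\{T_{\alpha,l}\mid l<\infty\}$, and its orbits are the level sets.
\item[(iv)] The difference $\comaj(u)-\sum_{s}\theta_s$ depends only on
$S(u)$.
\end{itemize}
\end{thm}

\begin{proof}
Call $d\geq1$ \emph{large for $S$} if the prefixes $s|d$ ($s\in S$) are
distinct and $w_d(s)=1$ for all $s\in S$. For such $d$, a state has the data
$(S,\theta)$ if and only if $J_{s|d}=\{\theta_s\}$ for $s\in S$ and all its
other piles of depth $d$ are empty. There is exactly one such state, which
proves (i).

The map $T_{\alpha,l}$ translates each $J_{\alpha j}$ by $\min(l,j)$ and
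fixes the other piles of that depth. Translating a pile $z$ by $c$
translates $R_j(z)$ by $jc$. This proves (ii), and it shows that $\HH$ is
abelian.

If $d$ is large for $S$ and $s\in S$, then $T_{s|d,1}$ adds $1$ to
$\theta_s$ and fixes the other angles. Hence $\HH$ is transitive on level
sets. Suppose that $\prod T_{\alpha,l}^{a_{\alpha,l}}$ is the identity, and
let $\alpha$ be a longest word with a non-zero exponent. Evaluating
\eqref{eq:velocity} on the labels $(\alpha,j,1,1,\ldots)$ gives
$\sum_la_{\alpha,l}\min(l,j)+cj=0$ for all $j\geq1$, with $c$ independent of
$j$. This is impossible, because these functions of $j$ are linearly
independent. So (iii) holds.

Part (iv) follows from Theorem \ref{thm:KKR}(iv), Proposition
\ref{prop:pile}(iv) and \eqref{eq:mass}.
\end{proof}

\begin{example}
\label{eg:main}
Take $u_0u_1\cdots=00001101100110100\cdots$, the running example of
\cite{KNTW}. Its riggings are $J_1=\{3,6\}$, $J_2=\{2\}$ and $J_3=\{0\}$.
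Continuing, we find $J_{11}=\{3,4\}$ and $J_{112}=\{7\}$. Hence
\[
S(u)=\{(1,1,2),\,(2),\,(3)\},\qquad\theta=(7,2,0).
\]
The evolution $T_{11,1}$ changes the angles to $(8,2,0)$, which gives
$J_1=\{4,6\}$ and the state $00001110100110100\cdots$. No product of the
$T_M$ leads from $u$ to this state.
\end{example}

\section{Carriers with finitely many states}
\label{sec:carriers}

\subsection{Local evolutions}
We call $F:\U\to\U$ a \emph{local evolution} if it preserves the number of
balls and has the following two properties.
\begin{itemize}
\item[(L1)] There are finite sets $\mathcal{A}\ni a_*$ and
$\mathcal{B}\ni b_*$, and maps $\delta,\delta',\omega$ with
$\delta(a_*,0)=a_*$ and $\delta'(b_*,0)=b_*$, such that
\[
(Fu)_x=\omega(a_x,u_x,b_x),\qquad
a_{x+1}=\delta(a_x,u_x)\in\mathcal{A},\qquad
b_{x-1}=\delta'(b_x,u_x)\in\mathcal{B}.
\]
Here $a_x=a_*$ for $x\ll0$ and $b_x=b_*$ for $x\gg0$.
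\item[(L2)] There is a constant $\rho\geq1$ such that $u\subset[a,b]$
implies $Fu\subset[a-\rho,b+\rho]$, and $F(u'+u'')=Fu'+Fu''$ whenever
$\min u''-\max u'\geq\rho$.
\end{itemize}
Condition (L1) says that $F$ is computed by two finite carriers running in
opposite directions, that is, by a bimachine \cite{Schutz}. Both directions
are already needed for products of the $T_M^{\pm1}$. Condition (L2) says
that $F$ has finite speed and that distant clusters do not interact. For
finite $M$, the maps $T_M^{\pm1}$ are local.

\begin{thm}
\label{thm:local}
Every element of $\HH$ is a local evolution.
\end{thm}

The proof is given at the end of this section. We first illustrate the
theorem on the simplest new evolution.

\begin{example}
\label{eg:scatter}
Lemma \ref{lem:marks} below gives the following rule for $T_{1,1}$. Call two
equal neighbouring letters a doublet, and call a doublet active if it ends a
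word $0100$ or $1011$. Go through all the doublets (which may overlap) from
left to right, and select each active one unless the preceding doublet was
selected. Then interchange the two middle letters of each word $0100$ or
$1011$ that ends in a selected doublet. For instance, on the sites
$1,\ldots,15$:
\[
\begin{array}{cc}
t=0:&010000101000000\\
t=1:&001000100100000\\
t=2:&000100010100000\\
t=3:&000010010010000\\
t=4:&000001010001000\\
t=5:&000001001000100\\
t=6:&000000101000010
\end{array}
\]
Here $S=\{(1),(1,2)\}$ and $\theta=(t,\,t+4)$. A single ball of speed $1$
overtakes a bound pair of speed $1/2$, and both are displaced by the
collision. Every $T_M$ merely translates these states.
\end{example}

To avoid constructing the carriers by hand, we use a standard description of
finite automata. Call a property of a pile (or state) $z$ and of finitely
many sites \emph{regular} if it can be built from the statements $x<y$,
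$x\in X$ and $z_x\geq c$, with $c$ a constant, by Boolean operations and by
quantifiers over sites and over finite sets $X$ of sites. For example, the
parity of $y-x$ is regular. So is the parity of the number of sites in
$[x,y]$ that have a given regular property, and so is the load at $x$ of a
carrier of finite capacity.

By the theorem of B\"uchi and Elgot \cite{Buchi,Elgot}, a regular property
of $(u,x)$ is decided by a finite automaton that reads $u$, with the site
$x$ flagged, on any interval containing $x$ and all the balls. (On $\Z$ one
uses the usual induction on formulas, allowing zeros to be added at both
ends of a word.)

Call $F:\U\to\U$ regular if ``$(Fu)_x=1$'' is regular. Such a map satisfies
(L1). Indeed, take the minimal automaton, let $a_x$ be the state it reaches
just before $x$, and let $b_x$ be the set of its states from which the part
of $u$ after $x$ is accepted. Regular maps are closed under composition, by
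substituting one formula into another.

We say that $\tilde z$ arises from a pile $z$ by a \emph{unit move} with
flux $f$ if $f$ is a finitely supported integer sequence such that
\[
\tilde z_x=z_x-f_x+f_{x-1},\qquad f_x^++f_{x-1}^-\leq z_x,
\qquad\text{where } f^{\pm}=\max(\pm f,0).
\]
Thus $f_x^+$ balls go from $x$ to $x+1$, and $f_{x-1}^-$ balls go from $x$
to $x-1$. A map $G$ on piles is \emph{elementary} if:
\begin{itemize}
\item it commutes with $\sigma$;
\item $Gz$ arises from $z$ by a unit move whose flux is uniformly bounded,
and each statement ``$f_x=c$'' is regular;
\item $G(z'+z'')=Gz'+Gz''$ whenever $\min z''-\max z'$ exceeds a fixed
constant.
\end{itemize}
For finite $l$, the map $D_l$ and its mirror image $D_l^{-1}$ are
elementary. The main point is that this class is stable under passing from
riggings to piles.

\begin{prop}
\label{prop:lift}
Let $G$ be elementary and let $k\geq1$.
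\begin{itemize}
\item[(a)] The map on piles that applies $G$ to $R_k$ and fixes the other
$R_j$ is elementary.
\item[(b)] The map on states that applies $G$ to $J_k$ and fixes the other
$J_j$ is regular and satisfies {\rm(L2)}.
\end{itemize}
\end{prop}

\subsection{Moving the riggings}
The proof of Proposition \ref{prop:lift} needs two lemmas, in which we treat
states and piles together. Each comes with a chain of non-decreasing
sequences that ends at $\psi_k$. For a state it is
$\psi_1,\psi_2,\ldots,\psi_k$. For a pile it is
$\psi_j,\psi_{j-1},\ldots,\psi_k$, where $j$ exceeds both $k$ and the
spread. Each sequence arises from the preceding one by applying $\red$ and
subtracting the index and a constant. The indices of the first sequence
stand for sites: the walls of the state, or all the sites of the pile.

An index of any later sequence corresponds to an odd fibre of the preceding
sequence. By always choosing the last index of that fibre, we trace each
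index of $\psi_k$ back to a site. This defines a map $\pi^+$, with image
$X^+\subset\Z$. Always choosing the first index defines $\pi^-$ and $X^-$.
Each step changes an index by an even number. Moreover, $i<i'$ implies
$\pi^{\pm}(i)<\pi^{\pm}(i')$ for all four choices of signs.

\begin{lemma}
\label{lem:marks}
Apply a unit move with flux $f$ to $\pair\psi_k$, and keep all other
riggings. In the fibre of $r$ in $\psi_k$, give the last $2f_r^+$ indices
the mark $+1$ and the first $2f_{r-1}^-$ indices the mark $-1$. Transport
these marks by $\pi^+$ and $\pi^-$ respectively, to obtain
$\varepsilon:\Z\to\{0,\pm1\}$.
\begin{itemize}
\item[(a)] For a pile $z$, the new pile $\tilde z$ satisfies
$\psi_j^{\tilde z}=\psi_j^z+\varepsilon$.
\item[(b)] For a state, each wall $x$ is replaced by $x+\varepsilon(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Add the marks to $\psi_k$. The result is non-decreasing because
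$f_r^+f_r^-=0$. It has the same reduction as $\psi_k$, and its pairs form
the moved pile. It is therefore the last sequence in the chain of the new
configuration.

We proceed backwards along the chain. Suppose that one sequence is changed
by adding its marks, and let $\psi$ be the preceding sequence. Then
$\red\psi$ is changed by adding the same marks and stays strictly
increasing, while $\pair\psi$ is unchanged. Put each mark $+1$ on the last
index of the corresponding odd fibre of $\psi$, and each mark $-1$ on the
first, and add these marks to $\psi$. This gives the correct multiset of
values. Monotonicity could fail only if the fibre of some $r$ carried $+1$
and the fibre of $r+1$ carried $-1$. That is excluded, since the new
reduction is increasing. So $\psi$ too is changed by adding its marks. For
the first sequence of the chain this is the assertion.
\end{proof}

The chain of a pile can be arbitrarily long, so we need a direct description
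of $X^\pm$. The one below is an analogue of the $h$-extrema of Neveu and
Pitman \cite{NP}. All congruences are modulo $2$.

\begin{lemma}
\label{lem:survive}
For a pile $z$, a site $p$ belongs to $X^+$ if and only if there are sites
$a<p<b$ with $a\equiv b\not\equiv p$ such that
\begin{equation}
\begin{aligned}
z_a+z_p&\leq k,&\qquad z_y&\geq z_p\quad(a<y<p,\ y\equiv p),\\
z_b+z_p&\leq k,&\qquad z_y&>z_p\quad(p<y<b,\ y\equiv p).
\end{aligned}
\label{eq:stable}
\end{equation}
The set $X^-$ is described by the mirror image of this condition. In
particular, membership of $X^+$ and of $X^-$ is regular.
\end{lemma}

\begin{proof}
The set $X^+$ consists of the sites that remain if we repeatedly delete the
leftmost pair of maximal sum until the spread is at most $k$. Call $p$
stable if \eqref{eq:stable} holds, and call $a$ and $b$ its witnesses. When
the spread is at most $k$, every $p$ is stable, with witnesses $p\pm1$. It
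therefore suffices to examine one deletion.

Let $(x,x+1)$ be the leftmost pair of maximal sum, this sum being larger
than $k$. Then
\begin{equation}
z_{x-1}<z_{x+1},\qquad z_{x+2}\leq z_x .
\label{eq:leftmost}
\end{equation}
A right witness for $x$ would lie beyond $x+2$, and a left witness for $x+1$
would lie before $x-1$. Both contradict \eqref{eq:leftmost}, so the deleted
sites are not stable.

Let $p$ be any other site, and note that the deletion preserves parities.
Suppose that $p$ is stable before the deletion. By \eqref{eq:leftmost}, a
witness $x$ can be replaced by $x+2$, and a witness $x+1$ by $x-1$. For
parity reasons the new witness is on the same side of $p$, and after the
deletion no new intermediate site has to be tested. So $p$ remains stable.

Conversely, suppose that $p$ is stable after the deletion, and that the
deleted pair lay between $p$ and a witness. We must check \eqref{eq:stable}
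for the deleted site $y\equiv p$. If $y=x$, then $x+2$ is either an
intermediate site or equal to $p$. In the latter case only the weak
inequality is required, so $z_x\geq z_{x+2}$ suffices in both cases. If
$y=x+1$, then $x-1$ is either an intermediate site or equal to $p$, and
$z_{x+1}>z_{x-1}$ suffices. So $p$ was stable before the deletion.

Finally, \eqref{eq:stable} forces $z_p\leq k$, so it involves only
comparisons with constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
In both cases we first show that $\varepsilon$ is regular. For this we
represent the sites of the pile $\pair\psi_k$ inside the given
configuration. We treat the marks $+1$, regarding $\psi_k$ as a function on
$X^+$. The marks $-1$ are treated in the same way with $X^-$.

(a) For $x\in X^+$ let $x'$ be the next element of $X^+$, so that
$\psi_k(x')-\psi_k(x)=k-z_x-z_{x'}$. The map $(x,i)\mapsto\psi_k(x)+i$ is an
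order isomorphism from
\[
\{(x,i)\mid x\in X^+,\ 0\leq i<k-z_x-z_{x'}\},
\]
ordered lexicographically, onto $\Z$. A finite set of such pairs is coded by
$k$ finite sets of sites. The fibres of $\psi_k$ are the maximal runs in
$X^+$ with $z_x+z_{x'}=k$. The pile $R_k(z)$ has at least $c\geq1$ balls at
$(x,i)$ exactly when $i=0$ and the fibre containing $x$ has at least $2c$
elements. By Lemma \ref{lem:survive}, every regular property of $R_k(z)$
thus becomes a regular property of $z$. The flux of $G$ is bounded and
regular, so $\varepsilon$ is regular.

Let $\hat G$ be the lifted map and let
$\hat f_x=\sum_{y\leq x}(z_y-(\hat Gz)_y)$. By \eqref{eq:psi} and Lemma
\ref{lem:marks},
\begin{equation}
\hat f_{x-1}+\hat f_x=\varepsilon(x).
\label{eq:flux}
\end{equation}
The marks on $\psi_k$ come in adjacent pairs of equal sign. Hence the marked
sites are $x_1<y_1<x_2<y_2<\cdots$, with $y_i-x_i$ odd and
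$\varepsilon(x_i)=\varepsilon(y_i)$. Solving \eqref{eq:flux} gives
\[
\hat f_x=(-1)^{x-x_i}\varepsilon(x_i)\quad(x_i\leq x<y_i),\qquad
\hat f_x=0\quad\text{otherwise}.
\]
This flux is bounded and regular. By \eqref{eq:flux}, $\hat f_{x-1}$ and
$\hat f_x$ are never both positive or both negative. A site that sends a
ball therefore receives none, and $(\hat Gz)_x\geq0$ shows that the move is
a unit move. By Proposition \ref{prop:pile}(ii), $\hat G$ commutes with
$\sigma$.

Now let $\min z''-\max z'=n\geq4$. By Proposition \ref{prop:pile}(iii), the
two summands of $R_k(z'+z'')$ in Lemma \ref{lem:sum} are at least $k(n-2)$
apart. So $G$ acts on them separately once $n$ exceeds a constant. Lemma
\ref{lem:sum} also applies to $\hat Gz'+\hat Gz''$, and
$e_j(\hat Gz')=e_j(z')$. Hence this pile has the same riggings as
$\hat G(z'+z'')$, and $\hat G$ is elementary.

(b) Write $X_i$ for the set $X^+$ that belongs to $\psi_i$, so that $X_1$ is
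the set of walls. Let $C_1=\Z\setminus X_1$. Obtain $C_{i+1}$ from $C_i$ by
removing, for each $x\in X_{i+1}$, the last element of $C_i$ before $x$. We
claim that
\begin{equation}
\psi_i(y)-\psi_i(x)=\#\{c\in C_i\mid x<c<y\}\qquad(x<y\text{ in }X_i).
\label{eq:blanks}
\end{equation}
This is clear for $i=1$. Since $\psi_i$ is strictly increasing on $X_{i+1}$,
exactly one element of $C_i$ is removed between consecutive elements of
$X_{i+1}$. This matches \eqref{eq:chain-state} and proves the claim.

By \eqref{eq:blanks} and induction, membership of $X_i$ and $C_i$ is regular
for $i\leq k$. Enumerate $C_k$ increasingly by $\Z$. Up to a translation,
$J_k(u)$ is then the pile that has $\lfloor n/2\rfloor$ balls at $c\in C_k$,
where $n$ is the number of elements of $X_k$ between $c$ and the next
element of $C_k$. As in (a), it follows that $\varepsilon$ is regular. The
new letter at $x$ is the parity of the number of new walls less than $x$, so
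the lifted map is regular.

Each wall moves by at most one site, which gives the first half of (L2). For
a sum $u'+u''$, the gap between the entries coming from $u'$ and those
coming from $u''$ shrinks by at most one at each stage of
\eqref{eq:chain-state}. Suppose that $\min u''-\max u'$ exceeds a suitable
constant depending only on $k$ and $G$. Then the two groups do not meet up
to stage $k$, and $G$ acts separately on the two parts of $J_k$. The marks
of $u'+u''$ are therefore those of $u'$ together with those of $u''$. This
gives the second half of (L2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\alpha\neq\emptyset$, the map $T_{\alpha,l}^{\pm1}$ is obtained from
$D_l^{\pm1}$ by $|\alpha|-1$ lifts of type (a) followed by one of type (b).
So it is regular and satisfies (L2). The same is true of $T_l^{\pm1}$. Both
properties are preserved under composition, and $\HH$ preserves $\N$ by
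\eqref{eq:mass}.
\end{proof}

\section{Conserved quantities and maximality}
\label{sec:max}

We now show that the construction cannot be continued.

\begin{thm}[Maximality]
\label{thm:max}
A local evolution that commutes with every element of $\HH$ belongs to
$\HH$.
\end{thm}

We shall deduce this from a classification of conserved quantities. Call
$Q:\U\to\mathbb{R}$ a \emph{local charge} if it vanishes on the empty state
and satisfies:
\begin{itemize}
\item[(C1)] there is a constant $\rho\geq1$ such that
$Q(u'+u'')=Q(u')+Q(u'')$ whenever $\min u''-\max u'\geq\rho$;
\item[(C2)] the matrix $Q(u'+u'')$, with rows $u'\subset(-\infty,0]$ and
columns $u''\subset[1,\infty)$, has finite rank.
\end{itemize}
Condition (C2) holds for sums of densities that depend on finitely many
neighbouring boxes and on the states of finite carriers. We define the
energies
\begin{equation}
E_{\alpha,l}=\sum_{j\geq1}\min(l,j)\,m_{\alpha j}\qquad(1\leq l<\infty).
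\label{eq:energy}
\end{equation}
For $\alpha=\emptyset$ they are the usual energies of the BBS.

\begin{thm}
\label{thm:charges}
The local charges that are invariant under $\HH$ are exactly the finite
linear combinations of $\N$ and the $E_{\alpha,l}$. An integer-valued one is
a combination with integer coefficients.
\end{thm}

The proofs require three lemmas.

\begin{lemma}
\label{lem:union}
If $S(u')$ and $S(u'')$ are disjoint, then
$S(u'+\Lambda^nu'')=S(u')\cup S(u'')$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Fix $d$ large for the union. By Lemma \ref{lem:sum} and induction on
$|\alpha|\leq d$, for large $n$ we have
$J_\alpha(u'+\Lambda^nu'')=J_\alpha(u')+\sigma^{c}J_\alpha(u'')$, where
$c=c(\alpha,n)$ tends to infinity with $n$. At depth $d$ each of these piles
has at most one ball, and the non-empty ones are indexed by the prefixes of
the labels in the union.
\end{proof}

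\begin{lemma}
\label{lem:noether}
Let $F$ be a local evolution that commutes with $\HH$. Then $F$ preserves
each level set and acts on it by a translation of the angles. Moreover,
$Q_F=\comaj\circ F-\comaj$ is an $\HH$-invariant local charge.
\end{lemma}

\begin{proof}
Suppose that $t\in S(Fu)\setminus S(u)$. For large $d$, the evolution
$T_{t|d,1}$ fixes $u$ but moves $Fu$, which is impossible. So
$S(Fu)\subset S(u)$, and equality follows from \eqref{eq:mass} and
$\N(Fu)=\N(u)$. On a level set $F$ commutes with all translations of the
angles, so it is one itself. By Theorem \ref{thm:lin}(iv), $Q_F$ is the sum
of the components of this translation. It is therefore $\HH$-invariant.

Condition (C1) follows from (L2). For (C2), let $u=u'+u''$ with
$u'\subset(-\infty,0]$ and $u''\subset[1,\infty)$. The terms of $Q_F(u)$
with $x<0$ are determined by $u'$ and the carrier state $b_0$, which depends
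only on $u''$. The terms with $x>0$ are determined by $u''$ and $a_1$, which
depends only on $u'$. The term with $x=0$ vanishes. Hence the rank is at
most $\#\mathcal{A}+\#\mathcal{B}$.
\end{proof}

From \eqref{eq:mass} and \eqref{eq:velocity} we get
$Q_{T_{\alpha,l}}=E_{\alpha,l}$. By Theorem \ref{thm:local} the energies are
thus $\HH$-invariant local charges, and so is $\N$.

For $\alpha\neq\emptyset$, let $\iota_\alpha(z)$ be the state with
$J_\alpha=z$ whose other piles of depth $|\alpha|$ are empty, and put
$B_\alpha(r)=\iota_\alpha(\{r\})$. Define integers $g_\alpha$ and $W_\alpha$
by
\[
g_k=2k,\quad W_k=1,\qquad
g_{\alpha j}=j^2g_\alpha+2j,\quad W_{\alpha j}=jW_\alpha .
\]

\begin{lemma}
\label{lem:pure}
We have $B_\alpha(r+W_\alpha)=\Lambda B_\alpha(r)$, and $\max B_\alpha(r)$
is non-decreasing in $r$. Moreover,
\begin{equation}
\iota_\alpha(\{r_1\leq\cdots\leq r_m\})
=\sum_{i=1}^mB_\alpha\bigl(r_i+(i-1)g_\alpha\bigr),
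\label{eq:pure}
\end{equation}
and each summand lies strictly to the left of the next.
\end{lemma}

\begin{proof}
For $\alpha=k$, the algorithm \eqref{eq:chain-state} shows that the walls of
the state on the left are $r_i+(2i-1)k$ and $r_i+2ik$. This gives all the
assertions.

For the induction step, let
$c_j(r)=\{\lfloor(r+a)/j\rfloor\mid0\leq a<j\}$. If $r=jx+b$ with
$0\leq b<j$, this pile has $j-b$ balls at $x$ and $b$ balls at $x+1$. The
pile $\sum_ic_j(r_i+2j(i-1))$ has spread $j$, and by \eqref{eq:psi} it
consists of $m$ disjoint $j$-pairs with riggings $r_1,\ldots,r_m$. Applying
$\iota_\alpha$ to it gives
\[
\iota_{\alpha j}(\{r_1,\ldots,r_m\})
=\sum_{i=1}^m\sum_{a=0}^{j-1}
B_\alpha\Bigl(\Bigl\lfloor\frac{r_i+(i-1)g_{\alpha j}+a}{j}\Bigr\rfloor+ag_\alpha\Bigr),
\]
with the summands ordered from left to right. The case $m=1$ identifies the
inner sum as $B_{\alpha j}(r_i+(i-1)g_{\alpha j})$, and it gives the first
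two assertions for $\alpha j$.
\end{proof}

In particular, if $\max z'\leq\min z''$, then
\begin{equation}
\iota_\alpha(z'+z'')=\iota_\alpha(z')+\iota_\alpha\bigl(\sigma^{g_\alpha\N(z')}z''\bigr),
\label{eq:split}
\end{equation}
and the second summand lies strictly to the right of the first.

\begin{proof}[Proof of Theorem \ref{thm:charges}]
Let $Q$ be an $\HH$-invariant local charge, with constant $\rho$ in (C1) and
rank $n$ in (C2). By Theorem \ref{thm:lin}, $Q(u)$ depends only on $S(u)$.
By Lemma \ref{lem:union} and (C1), it is a sum of contributions of the
individual labels. Put $Q_\alpha=Q\circ\iota_\alpha$ and
$\gamma_\alpha=Q_\alpha(\{0\})$. Then $Q_\alpha$ is invariant under
$\sigma$, and
\begin{equation}
Q(u)=\sum_kQ_k(J_k(u)),\qquad Q_\alpha(z)=\sum_jQ_{\alpha j}(R_j(z)).
\label{eq:Qrec}
\end{equation}
Call a non-empty word $\alpha$ \emph{free} if $Q_\alpha=\gamma_\alpha\N$.
Every extension of a free word is free.

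\medskip\noindent\underline{Step 1: if $W_\alpha>n$, then $\alpha$ is free.}

By Lemma \ref{lem:pure}, there are $W_\alpha$ consecutive integers $r$ with
$\max B_\alpha(r)=0$. By (C2), the corresponding rows satisfy a non-trivial
relation
\begin{equation}
\sum_r\kappa_r\,Q(B_\alpha(r)+u'')=0\qquad\text{for all }u''\subset[1,\infty).
\label{eq:relation}
\end{equation}
Let $r'$ be the largest $r$ with $\kappa_r\neq0$. Fix a non-empty pile $z$
with $\min z=0$, and put
\[
\varphi(h)=Q_\alpha(\{-h\}+z)-\gamma_\alpha-Q_\alpha(z)\qquad(h\geq0).
\]
By \eqref{eq:split} and (C1), $\varphi(h)=0$ for large $h$. For $h\geq0$,
the state $u''=\iota_\alpha(\sigma^{r'+h+g_\alpha}z)$ lies to the right of
$B_\alpha(r')$, and
$B_\alpha(r)+u''=\iota_\alpha(\{r\}+\sigma^{r'+h}z)$ for all $r\leq r'$.
Hence \eqref{eq:relation} shows that
\[
\sum_{r\leq r'}\kappa_r\,\varphi(h+r'-r)
\]
does not depend on $h\geq0$. It vanishes for large $h$, so it vanishes for
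all $h$. Downward induction on $h$ now gives $\varphi=0$. Thus removing the
leftmost ball of a pile always lowers $Q_\alpha$ by $\gamma_\alpha$, and
$\alpha$ is free.

\medskip\noindent\underline{Step 2: all but finitely many words are free.}

If consecutive summands of \eqref{eq:pure} are always at least $\rho$ apart,
then $\alpha$ is free by (C1). This applies to $\alpha=k\geq\rho$. It also
applies to any fixed word followed by sufficiently many $1$s. Indeed,
$B_{\alpha1}=B_\alpha$ and $g_{\alpha1}=g_\alpha+2$, and $B_\alpha(r)$ lies
within a bounded distance of $r/W_\alpha$.

The non-free words, together with $\emptyset$, form a tree. Their first
letter is less than $\rho$, and by Step 1 the product of their other letters
is at most $n$. So the tree is finitely branching, and an infinite branch
would eventually consist of $1$s. We have just excluded this, so the tree is
finite by K\"onig's lemma.

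\medskip\noindent\underline{Step 3: for every word $\alpha$, the number
$\gamma_{\alpha j}$ is affine in $j$ for large $j$.}

Write $\gamma(j)=\gamma_{\alpha j}$ and $\Delta(j)=\gamma(j+1)-\gamma(j)$.
For $a,c\geq1$ we define a state $u_{a,c}$. If $\alpha=\emptyset$, it is the
word $1^a0^c1^{c+1}$. Otherwise it is $\iota_\alpha(z)$, where $z$ has $a$,
$1$ and $c$ balls at the sites $0$, $1$ and $2$. In both cases
$m_{\alpha j}=1$ for $j=\min(a,c)$ and $j=\max(a,c)+1$, and $m_{\alpha j}=0$
for all other $j$. Hence
\begin{equation}
Q(u_{a,c})=\gamma(a)+\gamma(c)+\Delta(\max(a,c)).
\label{eq:kernel}
\end{equation}

This matrix in $(a,c)$ has finite rank. For $\alpha=\emptyset$, apply (C2)
to the cut after $1^a$. For $\alpha\neq\emptyset$, apply \eqref{eq:split}
with $z'$ consisting of the $a$ balls at $0$, and translate the state so
that the second summand starts at site $1$. The first summand then depends
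only on $a$, and the second only on $c$ and on $a$ modulo $W_\alpha$. So the
rank is at most $nW_\alpha$.

Taking first differences of \eqref{eq:kernel} in both $a$ and $c$ produces
the diagonal matrix with entries $\Delta(a)-\Delta(a+1)$. It has finite
rank, so $\Delta$ is eventually constant.

\medskip\noindent\underline{Step 4: conclusion.}

Expanding \eqref{eq:Qrec} along the finite tree of Step 2, we obtain
\[
Q=\sum_k\gamma_km_k+\sum_{\alpha\ \text{not free}}
\Bigl(\sum_j\gamma_{\alpha j}m_{\alpha j}-\gamma_\alpha m_\alpha\Bigr).
\]
An eventually affine function of $j\geq1$ is a finite combination of $j$ and
the functions $\min(l,j)$. The coefficients are its final slope and its
negated second differences (with value $0$ at $j=0$), so they are integers
if the function is integer-valued. By Step 3, $Q$ is therefore a finite
combination of $\N$, the $E_{\alpha,l}$ and the $m_\alpha$. Finally,
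$m_{\beta k}=2E_{\beta,k}-E_{\beta,k-1}-E_{\beta,k+1}$, where
$E_{\beta,0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $F$ be local and commute with $\HH$. By Lemma \ref{lem:noether} and
Theorem \ref{thm:charges},
\[
Q_F=a\N+\sum_{\alpha,l}a_{\alpha,l}E_{\alpha,l},
\]
a finite sum with integer coefficients. The map
$F'=F\circ\prod T_{\alpha,l}^{-a_{\alpha,l}}$ satisfies (L2). It acts on
each level set by a translation whose components add up to $a\N$. In
particular it moves a single block of $k$ balls by $ak$ sites, for every
$k$, and (L2) forces $a=0$.

Thus $F'$ fixes every state with a single label. By (L2) and Lemma
\ref{lem:union}, it fixes at least one state in every level set. A
translation with a fixed point is trivial, so $F'$ is the identity.
\end{proof}

\begin{rem}
Theorem \ref{thm:max} says that $\HH$ is a maximal commuting family of local
evolutions that contains the $T_M$ with $M<\infty$. We do not claim that it
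is the only one. The evolution $T_\infty$ commutes with $\HH$ and obeys
\eqref{eq:velocity}, but it has unbounded speed. It corresponds to the
additional charge $\N$ in Theorem \ref{thm:charges}.
\end{rem}

\section{Comajor index and fermionic formula}
\label{sec:fermi}

Theorem \ref{thm:KKR}(iii) and (iv) yield the fermionic formula
\begin{equation}
\sum_uq^{\comaj(u)}=q^{\sum_{i,k}\min(i,k)m_im_k}
\prod_k\begin{bmatrix}p_k+m_k\\ m_k\end{bmatrix}_q,\qquad
p_k=N-2\sum_i\min(i,k)m_i ,
\label{eq:classical}
\end{equation}
where the sum runs over the $u\in\mathcal{P}^+(N)$ with given
$m_1,m_2,\ldots$ (see \cite[Section 4]{KNTW}). To refine it to a single
orbit of $\HH$, we replace $\min(i,k)$ by a kernel on labels. If $s$ and $t$
first differ in position $c$, put
\begin{equation}
K(s,t)=\sum_{d=1}^{c}\min(s_d,t_d)\,w_d(s)\,w_d(t),\qquad
K(s,s)=1+\sum_{d\geq1}w_d(s)\bigl(w_{d-1}(s)-1\bigr).
\label{eq:K}
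\end{equation}
For the labels $s=(i)$ and $t=(k)$ this is $\min(i,k)$. We write
$[n]_q=1+q+\cdots+q^{n-1}$, and $[n]_q=0$ for $n\leq0$.

\begin{thm}[Fermionic formula for an orbit]
\label{thm:fermi}
Let $S$ be a finite set of labels, and put
\[
K(S)=\sum_{s,t\in S}K(s,t),\qquad
p_s=w_1(s)N-2\sum_{t\in S}K(s,t)\quad(s\in S).
\]
A state $u$ with data $(S,\theta)$ satisfies
$\comaj(u)=K(S)+\sum_s\theta_s$. It belongs to $\mathcal{P}^+(N)$ if and
only if $0\leq\theta_s\leq p_s$ for all $s\in S$. Consequently,
\begin{equation}
\sum_{u\in\mathcal{P}^+(N),\ S(u)=S}q^{\comaj(u)}
=q^{K(S)}\prod_{s\in S}[\,p_s+1\,]_q .
\label{eq:fermi}
\end{equation}
\end{thm}

\begin{proof}
Let $n$ be large for $S$. For $s\in S$ and $d\geq1$, let $h_d(s)$ be the sum
of $\min(s_d,t_d)w_d(t)$ over those $t\in S$ that agree with $s$ in the
first $d-1$ positions. By \eqref{eq:mass},
\[
h_d(s)=\sum_i\min(s_d,i)\,m_{\alpha i},\qquad\alpha=s|(d-1).
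\]
Since $s_dw_d(s)=w_{d-1}(s)$, the definition \eqref{eq:K} gives
\begin{equation}
\sum_{t\in S}K(s,t)=\sum_{d=1}^{n}w_d(s)h_d(s)-\sum_{d=1}^{n-1}w_d(s).
\label{eq:rowsum}
\end{equation}

Apply Theorem \ref{thm:KKR}(iv) to $u$, and Proposition \ref{prop:pile}(iv)
to all its piles of depth $1,\ldots,n-1$. By \eqref{eq:mass}, the quadratic
terms add up to $\sum_s\sum_{d=1}^nw_d(s)h_d(s)$, and the terms
$-\N(J_\alpha)$ add up to $-\sum_s\sum_{d=1}^{n-1}w_d(s)$. What remains is
$\sum_s\theta_s$. With \eqref{eq:rowsum} this proves the formula for
$\comaj(u)$.

By Theorem \ref{thm:KKR}(iii) and Proposition \ref{prop:pile}(iii), for each
$d\geq1$ we have $u\in\mathcal{P}^+(N)$ if and only if
$J_{s|d}\subset[0,P_d(s)]$ for all $s\in S$, where
\[
P_1(s)=N-2h_1(s),\qquad P_d(s)=s_d\bigl(P_{d-1}(s)+2\bigr)-2h_d(s).
\]
Multiplying the $d$th relation by $w_d(s)$ and summing, we obtain
$P_n(s)=p_s$ from \eqref{eq:rowsum}. Formula \eqref{eq:fermi} now follows
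from Theorem \ref{thm:lin}(i).
\end{proof}

\begin{example}
For $S=\{(1,1,2),(2),(3)\}$ as in Example \ref{eg:main}, the kernel is
\[
\bigl(K(s,t)\bigr)=\begin{pmatrix}6&2&2\\2&2&2\\2&2&3\end{pmatrix},
\qquad K(S)=23 .
\]
The state of that example has $\comaj(u)=3+6+10+13=23+(7+2+0)$. For $N=14$
we find $(p_s)=(8,2,0)$, so its orbit contributes $q^{23}[9]_q[3]_q$.
\end{example}

\begin{rem}
The kernel also gives the phase shifts. Let $S(u')=\{t\}$ and
$S(u'')=\{s\}$ with $s\neq t$, and let $u''$ lie far to the right of $u'$.
Applying Lemma \ref{lem:sum} at each depth shows that in $u'+u''$ the angle
of $t$ is unchanged, while that of $s$ is lowered by $2K(s,t)$. In Example
\ref{eg:scatter} we have $K((1),(1,2))=3$, and the single ball indeed
advances by $6+2\cdot3$ sites in six steps.
\end{rem}

\begin{rem}
Summing \eqref{eq:fermi} over all $S$ with given $m_1,m_2,\ldots$ recovers
\eqref{eq:classical}, with each $q$-binomial coefficient expanded as a sum
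over the KOH trees of \cite[Section 3.1]{PPS}. That expansion is known.
Theorems \ref{thm:lin} and \ref{thm:fermi} show that each of the resulting
terms counts the lattice words in exactly one orbit of $\HH$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABFG} I. Armend\'ariz, P. Blanc, P. A. Ferrari and D. Gabrielli,
Slot decomposition of continuous box-ball systems, arXiv:2606.20948.
\bibitem{Buchi} J. R. B\"uchi, Weak second-order arithmetic and finite
automata, \textit{Z. Math. Logik Grundlagen Math.} \textbf{6} (1960), 66--92.
\bibitem{Dhand} V. Dhand, Tropical decomposition of Young's partition
lattice, \textit{J. Algebraic Combin.} \textbf{39} (2014), 783--806.
\bibitem{Elgot} C. C. Elgot, Decision problems of finite automata design and
related arithmetics, \textit{Trans. Amer. Math. Soc.} \textbf{98} (1961),
21--51.
\bibitem{FNRW} P. A. Ferrari, C. Nguyen, L. T. Rolla and M. Wang, Soliton
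decomposition of the box-ball system, \textit{Forum Math. Sigma} \textbf{9}
(2021), e60.
\bibitem{FOY} K. Fukuda, M. Okado and Y. Yamada, Energy functions in box
ball systems, \textit{Int. J. Mod. Phys. A} \textbf{15} (2000), 1379--1392.
\bibitem{IMSS} T. Imamura, M. Mucciconi, T. Sasamoto and T. Scrimshaw, Skew
column RSK dynamics and the box-ball system, arXiv:2606.17525.
\bibitem{IKT} R. Inoue, A. Kuniba and T. Takagi, Integrable structure of
box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical
geometry, \textit{J. Phys. A} \textbf{45} (2012), 073001.
\bibitem{KNTW} S. Kakei, J. J. C. Nimmo, S. Tsujimoto and R. Willox,
Linearization of the box-ball system: an elementary approach,
\textit{J. Integrable Syst.} \textbf{3} (2018); arXiv:1709.10195.
\bibitem{Kirillov} A. N. Kirillov, Unimodality of generalized Gaussian
coefficients, \textit{C. R. Acad. Sci. Paris S\'er. I} \textbf{315} (1992),
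497--501.
\bibitem{KOSTY} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and Y. Yamada,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection,
\textit{Nucl. Phys. B} \textbf{740} (2006), 299--327.
\bibitem{MT} A. Maeno and S. Tsujimoto, Linearization of the box-ball system
with box capacity $L$, arXiv:2207.08066.
\bibitem{MSSS} M. Mucciconi, M. Sasada, T. Sasamoto and H. Suda,
Relationships between two linearizations of the box-ball system:
Kerov--Kirillov--Reshetikhin bijection and slot configuration,
arXiv:2301.00132.
\bibitem{NP} J. Neveu and J. Pitman, Renewal property of the extrema and
tree property of the excursion of a one-dimensional Brownian motion,
\textit{Lecture Notes in Math.} \textbf{1372} (1989), 239--247.
\bibitem{OHara} K. M. O'Hara, Unimodality of Gaussian coefficients: a
constructive proof, \textit{J. Combin. Theory Ser. A} \textbf{53} (1990),
29--52.
\bibitem{PPS} I. Pak, G. Panova and J. P. Swanson, A combinatorial
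interpretation for certain plethysm and Kronecker coefficients,
arXiv:2511.02312.
\bibitem{Schutz} M. P. Sch\"utzenberger, A remark on finite transducers,
\textit{Inform. Control} \textbf{4} (1961), 185--196.
\bibitem{Suda} H. Suda, Seat number configuration of the box-ball system,
and its relation to the 10-elimination and invariant measures,
arXiv:2312.15358.
\bibitem{Takagi} T. Takagi, Inverse scattering method for a soliton cellular
automaton, \textit{Nucl. Phys. B} \textbf{707} (2005), 577--601.
\bibitem{Takagi2} T. Takagi, Level set structure of an integrable cellular
automaton, \textit{SIGMA} \textbf{6} (2010), 027.
\bibitem{TM} D. Takahashi and J. Matsukidaira, Box and ball system with a
carrier and ultradiscrete modified KdV equation, \textit{J. Phys. A}
\textbf{30} (1997), L733--L739.
\bibitem{TS} D. Takahashi and J. Satsuma, A soliton cellular automaton,
\textit{J. Phys. Soc. Japan} \textbf{59} (1990), 3514--3519.
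\bibitem{Zeilberger} D. Zeilberger, Kathy O'Hara's constructive proof of the
unimodality of the Gaussian polynomials, \textit{Amer. Math. Monthly}
\textbf{96} (1989), 590--602.
\end{thebibliography}

\end{document}
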